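\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\F}{\operatorname{F}}
\newcommand{\FP}{\operatorname{FP}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Hred}{\overline{H}}
\newcommand{\eps}{\varepsilon}

\title{Stable vanishing of cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bader and Nowak proved that the vanishing of $H^n(\Gamma,\pi)$ survives small deformations of a Banach representation $\pi$, provided that $H^{n+1}(\Gamma,\pi)$ is reduced. We prove that this condition is also necessary on every superreflexive space with the uniform approximation property, in particular on $L_p$ for $1<p<\infty$. We show that it is not necessary on $L_1$, $L_\infty$ or $c_0$. We also lower the finiteness assumption on $\Gamma$ from $\F_{n+1}$ to $\FP_n$, and show that $\F_{n-1}$ does not suffice.
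\end{abstract}

\maketitle

Let $\Gamma$ be a group with a finite symmetric generating set $S$, and let $\pi$ be a representation of $\Gamma$ by bounded operators on a complex Banach space $E$. Following \cite{BN}, we call a representation $\rho$ on $E$ an \emph{$\eps$-deformation} of $\pi$ if
$$\Vert\pi_s-\rho_s\Vert\le\eps\qquad\text{for all } s\in S.$$
Neither representation is assumed to be uniformly bounded. We say that $H^n(\Gamma,\pi)$ \emph{vanishes stably} if there is $\eps>0$ such that $H^n(\Gamma,\rho)=0$ for all $\eps$-deformations $\rho$ of $\pi$. This notion is unchanged if we replace $S$ or pass to an equivalent norm.

Bader and Nowak \cite[Theorem 1]{BN} proved that $H^n(\Gamma,\pi)$ vanishes stably if $\Gamma$ is of type $\F_{n+1}$, $H^n(\Gamma,\pi)=0$ and $H^{n+1}(\Gamma,\pi)$ is reduced. They showed by an example, for $\ZZ$ in degree $0$, that the last assumption cannot simply be omitted. Our main result turns their sufficient condition into a characterization, under a weaker finiteness assumption.

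\begin{theorem}\label{thm:main}
Let $n\ge0$, let $\Gamma$ be a finitely generated group of type $\FP_n$ over $\CC$, and let $\pi$ be a representation of $\Gamma$ on a Banach space $E$. Consider the conditions
\begin{enumerate}
\item $H^n(\Gamma,\pi)=0$ and $H^{n+1}(\Gamma,\pi)$ is reduced,
\item $H^n(\Gamma,\pi)$ vanishes stably,
\item for some $\eps>0$, the reduced cohomology $\Hred^n(\Gamma,\rho)$ is zero for all $\eps$-deformations $\rho$ of $\pi$.
\end{enumerate}
For every $E$, condition \textup{(1)} passes to all $\eps$-deformations of $\pi$ for an explicit $\eps>0$, so that \textup{(1)}$\Rightarrow$\textup{(2)}$\Rightarrow$\textup{(3)}. If $E$ is superreflexive and has the uniform approximation property, then the three conditions are equivalent.
\end{theorem}

The uniform approximation property (UAP) is recalled in Section \ref{sec:geometry}. Superreflexive spaces with the UAP include Hilbert spaces, the spaces $L_p(\mu)$ for $1<p<\infty$ \cite{PR}, and reflexive Orlicz spaces \cite{LT}. The converse direction of Theorem \ref{thm:main} comes from the following stronger statement.

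\begin{theorem}\label{thm:create}
Let $\Gamma$ and $\pi$ be as in Theorem \ref{thm:main}, with $E$ superreflexive and having the UAP. Suppose that at least one of $H^n(\Gamma,\pi)$ and $H^{n+1}(\Gamma,\pi)$ is not reduced. Then for every $\eps>0$ there is an $\eps$-deformation $\rho$ of $\pi$ such that $\rho_g-\pi_g$ is compact for all $g\in\Gamma$ and
$$\dim\Hred^n(\Gamma,\rho)=\infty.$$
If $\pi$ is unitary, then $\rho$ can be chosen unitary.
\end{theorem}

One would like (1) and (2) to be equivalent on every Banach space. This is false, even for isometric representations on $\ell_1$.

\begin{theorem}\label{thm:counter}
Let $E$ have a complemented subspace isomorphic to $\ell_1$, $c_0$ or $\ell_\infty$. For every $n\ge1$ there are a group $\Gamma$ of type $\F_\infty$ and a representation $\pi$ of $\Gamma$ on $E$ such that $H^n(\Gamma,\pi)$ vanishes stably but $H^{n+1}(\Gamma,\pi)$ is not reduced. For $E=\ell_1$ the representation can be chosen isometric.
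\end{theorem}

An infinite-dimensional $L_1(\mu)$ contains a complemented copy of $\ell_1$, and an infinite-dimensional $L_\infty(\mu)$ contains a complemented copy of $\ell_\infty$. We thus obtain the exact range of the characterization in the scale of $L_p$-spaces.

\begin{corollary}
Let $n\ge1$, $1\le p\le\infty$, and let $L_p(\mu)$ be infinite-dimensional. Conditions \textup{(1)} and \textup{(2)} are equivalent for all representations on $L_p(\mu)$ of all groups of type $\FP_n$ if and only if $1<p<\infty$.
\end{corollary}

The finiteness assumption cannot be lowered by a further degree, even for unitary characters.

\begin{theorem}\label{thm:finite}
For every $n\ge2$ there are a group $\Gamma$ of type $\F_{n-1}$ and a character $\chi$ of order two such that $H^j(\Gamma,\chi)=0$ for all $j$, while $\chi$ is a limit of unitary characters $\chi'$ with $H^n(\Gamma,\chi')\ne0$.
\end{theorem}

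Every finitely generated group is of type $\FP_1$. In degree $1$, Theorem \ref{thm:main} therefore describes when a fixed point property is stable, with no finite presentation required.

\begin{corollary}
Let $\pi$ be a representation of a finitely generated group $\Gamma$ on $L_p(\mu)$, $1<p<\infty$. If $H^1(\Gamma,\pi)=0$ and $H^2(\Gamma,\pi)$ is reduced, then every affine action whose linear part is close enough to $\pi$ has a fixed point. Otherwise there are affine actions without almost fixed points whose linear parts are arbitrarily close to $\pi$.
\end{corollary}

The implication (1)$\Rightarrow$(2) rests on a classical iteration from the perturbation theory of Banach complexes \cite{Taylor,Vasilescu}. We combine it with a truncation of the Fr\'echet space of $(n+1)$-cochains by the open mapping theorem, a device also used by Gamm and Thom \cite{GT}. Bader and Sauer \cite{BS1,BS2} use ultrapowers to detect cohomology that is not reduced, also under finiteness assumptions of type $\FP_n$. For unitary coefficients, Bader, Glasner, Gorfine and Sauer \cite{BGGS} relate such cohomology to weakly contained cohomological representations. These methods produce cohomology for a representation on another space. The task in Theorem \ref{thm:create} is to produce it on $E$ itself, close to $\pi$ in norm.

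In this respect Theorem \ref{thm:create} is a relative of Voiculescu's absorption theorem \cite{Voiculescu}. On Hilbert space that theorem, together with ultrapowers, offers another route to the converse, although we have not seen the consequence stated. Boedihardjo \cite{Boedihardjo} proved a version of Voiculescu's theorem on $\ell_p$. Our proof uses Arveson's convexity argument for almost central operators \cite{Arveson}, and the idea, familiar from \cite{KOS}, of moving vectors by a sequence of almost central invertible operators. We allow the products of these operators to be unbounded, and so need no direct sum decomposition of $E$. Theorem \ref{thm:counter} uses the fixed point theorem of Bader, Gelander and Monod \cite{BGM} and an ultraproduct argument of Fisher and Margulis \cite{FM}.

\tableofcontents

\section{Cohomology}\label{sec:cohomology}

\subsection{Finiteness conditions}
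We use \cite{Brown} for standard facts on group cohomology. The group $\Gamma$ is of type $\FP_n$ (always over $\CC$) if the trivial module $\CC$ has a resolution by free $\CC\Gamma$-modules that are finitely generated in degrees at most $n$. Type $\F_n$ implies type $\FP_n$. In Sections \ref{sec:cohomology} and \ref{sec:deformations} we fix such a resolution, with bases $I_j$. Since $\CC\Gamma$ has countable dimension, we may take all $I_j$ countable.

The groups $H^j(\Gamma,\pi)$ are computed by the complex
$$C^j=E^{I_j},\qquad d^j_\pi\colon C^j\to C^{j+1},\qquad C^{-1}=0.$$
Here $d^j_\pi$ is obtained by applying $\pi$ to the entries of a matrix $D^j$ over $\CC\Gamma$, which does not depend on $\pi$ and has finitely many non-zero entries in each row. For finite $I$ we give $E^I$ the maximum norm. Thus $C^j$ is a Banach space for $j\le n$, and $C^{n+1}$ is a Fr\'echet space in the product topology.

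We put $\Hred^j(\Gamma,\pi)=\ker d^j_\pi/\overline{\im d^{j-1}_\pi}$, and call $H^j(\Gamma,\pi)$ \emph{reduced} if $\im d^{j-1}_\pi$ is closed. Chain maps between free resolutions are given by matrices of the same kind, so they induce continuous maps. Hence these notions do not depend on the resolution. For groups of type $\F_{n+1}$ they agree with those of \cite{BN}.

\subsection{Kazhdan constants}
For a finite set $J\subseteq I_{n+1}$, let $D^J$ consist of the rows of $D^n$ indexed by $J$, and let $d^J_\pi\colon C^n\to E^J$ be the corresponding operator.

\begin{lemma}\label{lem:reduced}
$H^{n+1}(\Gamma,\pi)$ is reduced if and only if there are a finite set $J$ and $K>0$ such that $\dist(f,\ker d^n_\pi)\le K\Vert d^J_\pi f\Vert$ for all $f\in C^n$.
\end{lemma}

\begin{proof}
The inequality says that the continuous injection $C^n/\ker d^n_\pi\to C^{n+1}$ is a homeomorphism onto its image. By completeness and the open mapping theorem for Fr\'echet spaces, this holds exactly when the image is closed.
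\end{proof}

The constant $\kappa$ in the next lemma plays the role of the Kazhdan constants of \cite{BN} in degrees $n-1$ and $n$.

\begin{lemma}\label{lem:kappa}
Suppose that $H^n(\Gamma,\pi)=0$ and $H^{n+1}(\Gamma,\pi)$ is reduced. There are a finite set $J$ and $\kappa>0$ such that for every $f\in C^n$ some $u\in C^{n-1}$ satisfies
\begin{equation}\label{eq:kappa}
\kappa\Vert u\Vert\le\Vert f\Vert,\qquad \kappa\Vert f-d^{n-1}_\pi u\Vert\le\Vert d^J_\pi f\Vert.
\end{equation}
\end{lemma}

\begin{proof}
Lemma \ref{lem:reduced} gives a cocycle $z$ with $\Vert f-z\Vert\le2K\Vert d^J_\pi f\Vert$, and then $\Vert z\Vert\le(1+2K\Vert d^J_\pi\Vert)\Vert f\Vert$. Since $d^{n-1}_\pi$ maps onto $\ker d^n_\pi$, the open mapping theorem gives $z=d^{n-1}_\pi u$ with $\Vert u\Vert\le K'\Vert z\Vert$, where $K'$ does not depend on $f$.
\end{proof}

Fix a non-principal ultrafilter $\UU$ on $\NN$. The ultrapower $E_\UU$ is the space of bounded sequences $(x^k)$ in $E$, with the seminorm $\lim_\UU\Vert x^k\Vert$, modulo its kernel. Let $\pi_\UU$ be the termwise representation on $E_\UU$. Applying \eqref{eq:kappa} termwise to a cocycle gives the following fact, in the spirit of \cite{BS1}.

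\begin{corollary}\label{cor:ultra}
If $H^n(\Gamma,\pi)=0$ and $H^{n+1}(\Gamma,\pi)$ is reduced, then $H^n(\Gamma,\pi_\UU)=0$.
\end{corollary}

\section{Geometry of ultrapowers}\label{sec:geometry}

A space $E$ has the UAP if there are $\lambda\ge1$ and a function $r\colon\NN\to\NN$ such that any $m$ vectors of $E$ are fixed by some operator of norm at most $\lambda$ and rank at most $r(m)$. Throughout this section $E$ is superreflexive and has the UAP with constant $\lambda$, and $\pi$ is a representation of $\Gamma$ on $E$. Put $F=E_\UU$ and $\sigma=\pi_\UU$. We write $yT$ for the composition of a functional $y$ with an operator $T$, and $\xi\otimes\eta$ for the operator $x\mapsto\eta(x)\xi$.

We use two standard facts. First, $F$ is reflexive and $F^*=(E^*)_\UU$ isometrically \cite[\S7]{Heinrich}. Second, since $F$ is reflexive, every bounded functional on the space $K(F)$ of compact operators has the form $T\mapsto\sum_j\phi_j(Tv_j)$ with $\sum_j\Vert\phi_j\Vert\Vert v_j\Vert<\infty$ \cite[Theorem 1]{FS}. In particular, a bounded net in $K(F)$ that tends to $0$ pointwise tends to $0$ weakly in $K(F)$.

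\subsection{Almost central operators}
Call an element of $F$ or $F^*$ \emph{null} if its representing sequences converge weakly to $0$ along $\UU$.

\begin{lemma}\label{lem:central}
Let $x_1,\dots,x_m\in F$ and $y_1,\dots,y_m\in F^*$ be null, and let $\gamma>0$. There is an operator $e=\sum_{j=1}^r\xi_j\otimes\eta_j$ on $F$, with all $\xi_j$ and $\eta_j$ null, such that $\Vert e\Vert\le4\lambda$ and
$$\Vert[e,\sigma_s]\Vert<\gamma,\qquad\Vert ex_i-x_i\Vert<\gamma,\qquad\Vert y_ie-y_i\Vert<\gamma$$
for all $s\in S$ and $i\le m$. If $E$ is a Hilbert space, $e$ can be chosen self-adjoint.
\end{lemma}

\begin{proof}
For a bounded sequence $(x^k)$ let $x^\infty$ be its weak limit along $\UU$. The formula $Q(x^k)=(x^k-x^\infty)$ defines a projection of $F$ onto the null elements, which has norm at most $2$ and commutes with $\sigma$. For $y=(y^k)\in F^*$ we have $yQ=(y^k-y^\infty)$.

Given finitely many elements of $F$, apply the UAP to their $k$-th terms for each $k$. The ultraproduct of the resulting operators has finite rank and norm at most $\lambda$, and it fixes the given elements. So there is a net of finite rank operators $e_\alpha$ on $F$, of norm at most $\lambda$, converging pointwise to the identity.

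Put $e'_\alpha=Qe_\alpha Q$. Then $[e'_\alpha,\sigma_s]\to0$ pointwise, hence weakly in $K(F)$. Also $e'_\alpha x_i\to x_i$ in norm and $y_ie'_\alpha\to y_i$ weakly. Mazur's theorem, applied in $K(F)^S\oplus F^m\oplus(F^*)^m$, gives a convex combination $e$ of the $e'_\alpha$ satisfying the required inequalities. Since $e=QeQ$, its factors $\xi_j$ and $\eta_j$ can be taken null.

In the Hilbert case $Q$ is an orthogonal projection, and we take the $e_\alpha$ to be orthogonal projections too.
\end{proof}

In the rest of this section, $\lim$ denotes the iterated limit $\lim_{k\to\UU}\lim_{l\to\UU}$.

\begin{lemma}\label{lem:transfer}
Let $e=\sum_{j=1}^r\xi_j\otimes\eta_j$, where $\xi_j=(\xi_j^k)\in F$ and $\eta_j=(\eta_j^k)\in F^*$. Define operators on $E$ by $e_{kl}=\sum_j\xi_j^k\otimes\eta_j^l$. Then
$$\lim\Vert e_{kl}\Vert=\lim\Vert e_{lk}\Vert=\Vert e\Vert.$$
\end{lemma}

\begin{proof}
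For a tuple $v=(v_1,\dots,v_r)$ in a Banach space, let $K(v)\subseteq\CC^r$ be the image of the dual unit ball under $\phi\mapsto(\phi(v_j))_j$. This is a compact convex set with support function $c\mapsto\Vert\sum c_jv_j\Vert$. The support functions of $K(\xi^k)$ are uniformly Lipschitz and converge pointwise along $\UU$ to that of $K(\xi)$. Hence $K(\xi^k)\to K(\xi)$ in the Hausdorff metric, and likewise $K(\eta^k)\to K(\eta)$. Finally,
$$\Vert e_{kl}\Vert=\sup\Big\{\Big|\sum_j a_jb_j\Big| : a\in K(\xi^k),\ b\in K(\eta^l)\Big\},$$
and the same formula with $K(\xi)$ and $K(\eta)$ gives $\Vert e\Vert$.
\end{proof}

\subsection{Exchanging vectors}
The next lemma moves a late term of a weakly null sequence to an earlier term while hardly changing $\pi$. It is essential that the bound $R$ does not depend on $m$ or $\delta$.

\begin{lemma}\label{lem:exchange}
Put $R=\exp(16\lambda+2)$. Let $(x_i^k)_k$ in $E$ and $(y_i^k)_k$ in $E^*$ be weakly null sequences, $i\le m$, and let $\delta>0$. For $\UU$-almost every $k$, for $\UU$-almost every $l$, there is an invertible operator $U$ on $E$ such that $U-1$ has finite rank, $\Vert U^{\pm1}\Vert\le R$, and
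$$\Vert U\pi_sU^{-1}-\pi_s\Vert\le\delta,\qquad\Vert Ux_i^l-x_i^k\Vert\le\delta,\qquad\Vert y_i^lU^{-1}-y_i^k\Vert\le\delta$$
for all $s\in S$ and $i\le m$. If $E$ is a Hilbert space, $U$ can be chosen unitary.
\end{lemma}

\begin{proof}
Take $e$ from Lemma \ref{lem:central} for the elements $x_i=(x_i^k)$ and $y_i=(y_i^k)$, with $\gamma=\delta/(8R^2)$. Form $e_{kl}$ as in Lemma \ref{lem:transfer}. That lemma applies to $e$ and also to
$$[e,\sigma_s]=\sum_j\xi_j\otimes(\eta_j\sigma_s)-\sum_j(\sigma_s\xi_j)\otimes\eta_j.$$
So $\Vert e_{kl}\Vert$ and $\Vert e_{lk}\Vert$ have limit at most $4\lambda$, while $\Vert[e_{kl},\pi_s]\Vert$ and $\Vert[e_{lk},\pi_s]\Vert$ have limit less than $\gamma$.

Let $x$ be one of the $x_i$ and $y$ one of the $y_i$. Since $\eta_j^l(x^l)\to\eta_j(x)$ and $y^l(\xi_j^l)\to y(\xi_j)$ along $\UU$, we have
\begin{align*}
\lim\Vert e_{kl}x^l-x^k\Vert&=\lim\Vert e_{lk}x^k-x^l\Vert=\Vert ex-x\Vert<\gamma,\\
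\lim\Vert y^ke_{kl}-y^l\Vert&=\lim\Vert y^le_{lk}-y^k\Vert=\Vert ye-y\Vert<\gamma.
\end{align*}
For fixed $k$, the numbers $\eta_j^l(x^k)$, $\eta_j^k(x^l)$, $y^l(\xi_j^k)$ and $y^k(\xi_j^l)$ tend to $0$ as $l\to\UU$, because all four sequences are null. Therefore
$$\lim\Vert e_{kl}x^k\Vert=\lim\Vert e_{lk}x^l\Vert=\lim\Vert y^le_{kl}\Vert=\lim\Vert y^ke_{lk}\Vert=0.$$
Put $X=e_{kl}-e_{lk}$. For almost every $k$ and then almost every $l$, we have $\Vert X\Vert\le8\lambda+1$, and each of
$$[X,\pi_s],\qquad Xx^l-x^k,\qquad Xx^k+x^l,\qquad y^kX-y^l,\qquad y^lX+y^k$$
has norm at most $2\gamma$.

Let $\tau<2$ be the first positive zero of the cosine, and put $U=\exp(\tau X)$. Then $U-1$ has finite rank, and $\Vert\exp(tX)\Vert\le R$ for $|t|\le\tau$. Set
$$x(t)=x^l\cos t+x^k\sin t,\qquad y(t)=y^l\cos t+y^k\sin t.$$
Both $x'(t)-Xx(t)$ and $y'(t)+y(t)X$ have norm at most $4\gamma$. Integrating the derivatives of $\exp(-tX)x(t)$, of $y(t)\exp(tX)$ and of $\exp(tX)\pi_s\exp(-tX)$ over $[0,\tau]$ gives
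$$\Vert U^{-1}x^k-x^l\Vert\le8R\gamma,\quad\Vert y^kU-y^l\Vert\le8R\gamma,\quad\Vert U\pi_sU^{-1}-\pi_s\Vert\le4R^2\gamma.$$
These imply the three inequalities.

In the Hilbert case write $e=\sum_jt_j\langle\cdot,\xi_j\rangle\xi_j$ with $t_j$ real, and choose $\eta_j^k=t_j\langle\cdot,\xi_j^k\rangle$. Then $e_{lk}=e_{kl}^*$, so $X$ is skew-adjoint and $U$ is unitary.
\end{proof}

\section{Cohomology of deformations}\label{sec:deformations}

\subsection{Deformations that preserve vanishing}
Here $E$ is an arbitrary Banach space. Put $M=1+\max_{s\in S}\Vert\pi_s\Vert$. If $\rho$ is an $\eps$-deformation of $\pi$ with $\eps\le1$, then $\Vert\pi_g-\rho_g\Vert\le|g|M^{|g|-1}\eps$, where $|g|$ is the word length. For a finite matrix $D$ over $\CC\Gamma$ put
$$\ell(D)=\max_i\sum_{j,g}|D_{ij}(g)|\,|g|\,M^{|g|-1}.$$
With $L=\ell(D^{n-1})+\ell(D^J)$ we obtain
\begin{equation}\label{eq:lip}
\Vert d^{n-1}_\pi-d^{n-1}_\rho\Vert+\Vert d^J_\pi-d^J_\rho\Vert\le L\eps.
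\end{equation}

\begin{proposition}\label{prop:preserve}
Suppose that \eqref{eq:kappa} holds for $\pi$, that $\eps\le1$, and that $\kappa'=\kappa-L\eps>0$. Let $\rho$ be an $\eps$-deformation of $\pi$ and let $f\in C^n$. Then
$$\kappa'\dist(f,\im d^{n-1}_\rho)\le\Vert d^J_\rho f\Vert.$$
If $d^J_\rho f=0$, then $f=d^{n-1}_\rho u$ for some $u$ with $\kappa'\Vert u\Vert\le\Vert f\Vert$. In particular, $H^n(\Gamma,\rho)=0$ and $H^{n+1}(\Gamma,\rho)$ is reduced.
\end{proposition}

\begin{proof}
Put $f_0=f$. Given $f_i$, choose $u_i$ by \eqref{eq:kappa} and put $f_{i+1}=f_i-d^{n-1}_\rho u_i$. Then $d^J_\rho f_i=d^J_\rho f$ for all $i$, and \eqref{eq:lip} gives
$$\kappa\Vert f_{i+1}\Vert\le\Vert d^J_\pi f_i\Vert+\Vert d^{n-1}_\pi-d^{n-1}_\rho\Vert\,\Vert f_i\Vert\le\Vert d^J_\rho f\Vert+L\eps\Vert f_i\Vert.$$
Hence $\kappa'\limsup_i\Vert f_i\Vert\le\Vert d^J_\rho f\Vert$, which proves the first claim. If $d^J_\rho f=0$, then $\Vert f_i\Vert\le(L\eps/\kappa)^i\Vert f\Vert$, and $u=\sum_iu_i$ has the required properties. The last assertion follows from these two claims and Lemma \ref{lem:reduced}.
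\end{proof}

\subsection{Deformations that create cohomology}
We now show that approximate solutions of linear equations over $\CC\Gamma$ become exact solutions after a small deformation.

\begin{proposition}\label{prop:realize}
Let $E$ be superreflexive with the UAP. For each $i\in\NN$ let $(x_i^k)_k$ in $E$ and $(y_i^k)_k$ in $E^*$ be weakly null sequences. For every $\eps>0$ there are an $\eps$-deformation $\rho$ of $\pi$, with all $\rho_g-\pi_g$ compact, and elements $x_i\in E$, $y_i\in E^*$, such that for every finitely supported sequence $(a_i)$ in $\CC\Gamma$ the following hold.
\begin{enumerate}
\item[(i)] If $\Vert\sum_i\pi(a_i)x_i^k\Vert\to0$, then $\sum_i\rho(a_i)x_i=0$.
\item[(ii)] If $\Vert\sum_iy_i^k\pi(a_i)\Vert\to0$, then $\sum_iy_i\rho(a_i)=0$.
\item[(iii)] $y_i(x_{i'})=\lim_ky_i^k(x_{i'}^k)$ whenever this limit exists.
\end{enumerate}
If $\pi$ is unitary, then $\rho$ can be chosen unitary.
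\end{proposition}

\begin{proof}
The sequences $(a_i)$ that satisfy the hypothesis of (i) form a vector space of countable dimension, and so do those for (ii). List a countable spanning set for each space. It suffices to prove (i) and (ii) for the listed sequences.

Put $\delta_j=\eps2^{-j}R^{-2j}$. Let $N_j\in\UU$ be the set of those $k$ for which the conclusion of Lemma \ref{lem:exchange}, with $m=j$ and $\delta=\delta_j$, holds for almost every $l$. Choose $k_1\in N_1$. Given $k_j\in N_j$, choose $k_{j+1}>k_j$ in $N_{j+1}$ such that
\begin{itemize}
\item the conclusion of the lemma holds for $(k,l)=(k_j,k_{j+1})$, with an operator $U_j$;
\item for the first $j$ sequences in each list, the norm in (i), respectively (ii), is at most $\delta_j$ at $k=k_{j+1}$.
\end{itemize}
This is possible because each requirement holds on a set in $\UU$.

Put $T_0=1$ and $T_j=U_1\cdots U_j$, so that $\Vert T_j^{\pm1}\Vert\le R^j$. Define
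$$\rho^{(j)}=T_j\pi T_j^{-1},\qquad x_i^{(j)}=T_jx_i^{k_{j+1}},\qquad y_i^{(j)}=y_i^{k_{j+1}}T_j^{-1}.$$
For $s\in S$ and $j\ge i$, each of the differences
\begin{align*}
\rho^{(j)}_s-\rho^{(j-1)}_s&=T_{j-1}(U_j\pi_sU_j^{-1}-\pi_s)T_{j-1}^{-1},\\
x_i^{(j)}-x_i^{(j-1)}&=T_{j-1}\big(U_jx_i^{k_{j+1}}-x_i^{k_j}\big),\\
y_i^{(j)}-y_i^{(j-1)}&=\big(y_i^{k_{j+1}}U_j^{-1}-y_i^{k_j}\big)T_{j-1}^{-1}
\end{align*}
has norm at most $\eps2^{-j}$. The bound on the first holds for all $j\ge1$. Since $S$ is symmetric and generates $\Gamma$, the operators $\rho^{(j)}_g$ converge in norm for every $g$. The limit $\rho$ is a representation and an $\eps$-deformation of $\pi$. Each $\rho^{(j)}_g-\pi_g$ has finite rank, so $\rho_g-\pi_g$ is compact. If $\pi$ and the $U_j$ are unitary, so is $\rho$.

Let $x_i$ and $y_i$ be the norm limits of $x_i^{(j)}$ and $y_i^{(j)}$. For a listed sequence $(a_i)$ and large $j$,
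$$\Big\Vert\sum_i\rho^{(j)}(a_i)x_i^{(j)}\Big\Vert=\Big\Vert T_j\sum_i\pi(a_i)x_i^{k_{j+1}}\Big\Vert\le R^j\delta_j\longrightarrow0.$$
This proves (i), and (ii) is proved in the same way. Finally, $y_i^{(j)}(x_{i'}^{(j)})=y_i^{k_{j+1}}(x_{i'}^{k_{j+1}})$ gives (iii).
\end{proof}

\begin{lemma}\label{lem:pairs}
Let $E$ be reflexive, and suppose that $H^n(\Gamma,\pi)$ or $H^{n+1}(\Gamma,\pi)$ is not reduced. There are weakly null sequences $z^k\in C^n$ and $w^k\in(C^n)^*$ such that
$$d^n_\pi z^k\to0\ \text{ in } C^{n+1},\qquad\Vert w^kd^{n-1}_\pi\Vert\to0,\qquad w^k(z^k)\to1,$$
and $|w^k(z^l)|\le1/\max(k,l)$ for $k\ne l$.
\end{lemma}

\begin{proof}
Suppose first that $H^{n+1}(\Gamma,\pi)$ is not reduced, and put $Z=\ker d^n_\pi$. Exhaust $I_{n+1}$ by increasing finite sets $J_k$. By Lemma \ref{lem:reduced} there are $z^k$ with $\dist(z^k,Z)=1$, $\Vert z^k\Vert\le2$ and $\Vert d^{J_k}_\pi z^k\Vert\le1/k$. Choose $w^k\in Z^\perp$ of norm $1$ with $w^k(z^k)=1$. Then $w^kd^{n-1}_\pi=0$.

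Suppose instead that $H^n(\Gamma,\pi)$ is not reduced, and put $Z=\overline{\im d^{n-1}_\pi}$. By the closed range theorem, the map $w\mapsto wd^{n-1}_\pi$ does not have closed range. Its kernel is $Z^\perp$, so there are $w^k$ with $\dist(w^k,Z^\perp)=1$, $\Vert w^k\Vert\le2$ and $\Vert w^kd^{n-1}_\pi\Vert\to0$. The restriction of $w^k$ to $Z$ has norm $1$, so there is $z^k\in Z$ with $\Vert z^k\Vert\le2$ and $w^k(z^k)=1$. Then $d^n_\pi z^k=0$.

In either case, pass to a subsequence along which $z^k\to z$ and $w^k\to w$ weakly. Then $z\in Z$ and $w\in Z^\perp$, so $d^n_\pi z=0$, $wd^{n-1}_\pi=0$ and $w(z)=0$. The sequences $z^k-z$ and $w^k-w$ are weakly null, and
$$(w^k-w)(z^k-z)\longrightarrow1-w(z)=1.$$
Since they are weakly null, a further subsequence satisfies the last condition.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:create}]
Take $z^k$ and $w^k$ from Lemma \ref{lem:pairs}. For $i\in\NN$ consider the shifted sequences $z_i^k=z^{k+i}$ and $w_i^k=w^{k+i}$. They are weakly null, and $w_i^k(z_j^k)\to\delta_{ij}$ as $k\to\infty$. Each has finitely many coordinates in $E$, respectively $E^*$. Apply Proposition \ref{prop:realize} to the countable family of all these coordinate sequences.

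Every coordinate of $d^n_\pi z_i^k$ is an expression as in (i), and every coordinate of $w_i^kd^{n-1}_\pi$ is an expression as in (ii). We obtain a deformation $\rho$ and elements $z_i\in C^n$, $w_i\in(C^n)^*$ with
$$d^n_\rho z_i=0,\qquad w_id^{n-1}_\rho=0,\qquad w_i(z_j)=\delta_{ij}.$$
The $w_i$ vanish on the closure of $\im d^{n-1}_\rho$. Hence the classes of the $z_i$ in $\Hred^n(\Gamma,\rho)$ are linearly independent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:kappa} and Proposition \ref{prop:preserve}, condition (1) passes to all $\eps$-deformations when $\eps\le1$ and $L\eps<\kappa$. Thus (1) implies (2), and (2) trivially implies (3).

Let $E$ be superreflexive with the UAP, and assume (3). By Theorem \ref{thm:create}, both $H^n(\Gamma,\pi)$ and $H^{n+1}(\Gamma,\pi)$ are reduced. Taking $\rho=\pi$ in (3) gives $H^n(\Gamma,\pi)=\Hred^n(\Gamma,\pi)=0$.
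\end{proof}

\section{The assumptions are essential}

\subsection{Property (T) and deformations on $L_1$}
A group with property (T) has a fixed point in every affine isometric action on an $L_1$-space \cite[Corollary D]{BGM}. This includes complex $L_1$-spaces: they embed isometrically into real ones, so orbits are bounded, and \cite[Theorem A]{BGM} applies. The next lemma follows by the method of Fisher and Margulis \cite{FM}.

\begin{lemma}\label{lem:gap}
Let $\Lambda$ have property \textup{(T)} and let $S$ be a finite symmetric generating set. There are $\eps_0,K>0$ with the following property. If $\rho$ is a representation of $\Lambda$ on an $L_1$-space with $\Vert\rho_s\Vert\le1+\eps_0$ for $s\in S$, then every vector $\xi$ lies within $K\Delta(\xi)$ of an invariant vector, where $\Delta(\xi)=\max_{s\in S}\Vert\rho_s\xi-\xi\Vert$.
\end{lemma}

\begin{proof}
We claim that there is $j$ such that, whenever $\Vert\rho_s\Vert\le1+1/j$ on $S$, every $\xi$ admits a $\xi'$ with $\Vert\xi'-\xi\Vert\le j\Delta(\xi)$ and $\Delta(\xi')\le\Delta(\xi)/2$. Iterating this gives the lemma with $\eps_0=1/j$ and $K=2j$.

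If the claim fails, then for each $j$ there are a representation $\rho^j$ with $\Vert\rho^j_s\Vert\le1+1/j$ and a vector $\xi_j$ with $\Delta(\xi_j)=1$, such that $\Delta>1/2$ on the ball of radius $j$ about $\xi_j$. The ultraproduct of the underlying spaces is an $L_1$-space \cite[\S3]{Heinrich}. The formula $g\cdot(\eta_j)=(\rho^j_g(\eta_j+\xi_j)-\xi_j)$ defines an affine isometric action on it. Every point is moved by at least $1/2$ by some generator, which contradicts the fixed point theorem.
\end{proof}

Finite sets carry the uniform probability measure, and $\EE$ denotes the average.

\begin{lemma}\label{lem:rigid}
Let $\Lambda$, $\eps_0$, $K$ be as in Lemma \ref{lem:gap}. Let $\sigma$ be an isometric representation of $\Lambda$ on an $L_1$-space $W$, let $\Omega$ be a finite $\Lambda$-set, and let $\Phi\colon L_1(\Omega)\to W$ be a $\sigma$-equivariant linear contraction. If $\rho$ is an $\eps$-deformation of $\sigma$ with $\eps\le\eps_0$, there is a $\rho$-equivariant linear map $\Phi'\colon L_1(\Omega)\to W$ with
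$$\Vert\Phi'f-\Phi f\Vert\le K\eps\Vert f\Vert_\infty\qquad\text{for all } f.$$
\end{lemma}

\begin{proof}
Let $\Lambda$ act on the $L_1$-space $L_1(\Omega;W)$ by $(g\xi)(\omega)=\rho_g\xi(g^{-1}\omega)$. The generators have norm at most $1+\eps$. Put $\xi(\omega)=\Phi(|\Omega|1_\omega)$. Then $\Phi f=\EE[f\xi]$, $\Vert\xi(\omega)\Vert\le1$ and $\sigma_g\xi(g^{-1}\omega)=\xi(\omega)$, so $\Delta(\xi)\le\eps$. Lemma \ref{lem:gap} gives an invariant $\xi'$ with $\Vert\xi'-\xi\Vert\le K\eps$. Take $\Phi'f=\EE[f\xi']$.
\end{proof}

The point is that the bound does not depend on $\Omega$. We apply it to functions of constant modulus, for which $\Vert f\Vert_\infty=\Vert f\Vert_1$.

\subsection{Almost invariant vectors that cannot be made invariant}
Let $\Lambda$ be the group of all transformations of $\ZZ\times\ZZ^3$ of the form
$$(a,x)\mapsto(a+u\cdot x+t,\ Px+w),\qquad P\in\SL_3(\ZZ),\ u,w\in\ZZ^3,\ t\in\ZZ.$$
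It is an extension of $\SL_3(\ZZ)$ by a finitely generated nilpotent group, so it is of type $\F_\infty$. The element $h\colon(a,x)\mapsto(a+1,x)$ is central.

The subgroups $\Lambda_0=\{u=0,\,t=0\}$ and $\Lambda_1=\{w=0,\,t=0\}$ are isomorphic to $\ZZ^3\rtimes\SL_3(\ZZ)$ and so have property (T) \cite{BHV}. Each power of $h$ is the commutator of an element of $\Lambda_1$ and an element of $\Lambda_0$, and $\Lambda=\langle h\rangle\Lambda_0\Lambda_1$. Thus every element of $\Lambda$ is a product of six elements of $\Lambda_0\cup\Lambda_1$. It follows that isometric actions of $\Lambda$ on Hilbert spaces have bounded orbits, so $\Lambda$ has property (T). Choose a generating set of $\Lambda$ that contains one of $\Lambda_0$, and constants $\eps_0,K$ for which Lemma \ref{lem:gap} holds for both groups.

For $k\ge2$ the group $\Lambda$ acts on $\Omega_k=(\ZZ/k)\times(\ZZ/k)^3$. Choose $k$-th roots of unity $\zeta_k\ne1$ with $\zeta_k\to1$, and put
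$$V_k=\{f\colon\Omega_k\to\CC : hf=\zeta_kf\},\qquad v_k(a,x)=\zeta_k^{-a}.$$
The space $V_k$ is $\Lambda$-invariant and consists of the products of $v_k$ with functions of $x$. Its $\Lambda_0$-invariant vectors are the multiples of $v_k$.

\begin{proposition}\label{prop:zero}
Let $E$ be as in Theorem \ref{thm:counter}. There are groups $B\le A$ of type $\F_\infty$, a representation $\sigma$ of $A$ on $E$, and $\eps>0$, such that
\begin{enumerate}
\item[(i)] $\sigma_\UU$ has a non-zero $B$-invariant vector,
\item[(ii)] no $\eps$-deformation of the representation $\sigma$ of $A$ has a non-zero $B$-invariant vector.
\end{enumerate}
For $E=\ell_1$ the representation $\sigma$ is isometric.
\end{proposition}

\begin{proof}
In the first two cases take $\eps\le\eps_0$ with $\eps<1$ and $K\eps\le1/4$.

1) \emph{$E=\ell_1$.} Give $V_k$ the norm of $L_1(\Omega_k)$ and let $V$ be the $\ell_1$-sum of the $V_k$. It is isometric to $\ell_1$. Let $A=\Lambda$ act on $V$ by the natural representation $\sigma$, and put $B=\Lambda_0\times\langle h\rangle$. Since $\zeta_k\to1$, the sequence $(v_k)$ gives (i).

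Let $\rho$ be an $\eps$-deformation of $\sigma$, and let $V_0$ be the closed subspace of $\rho(\Lambda_0)$-invariant vectors. The map $\Phi_kf=\frac1k\sum_{j=0}^{k-1}\zeta_k^{-j}h^jf$ is an equivariant contraction from $L_1(\Omega_k)$ onto $V_k\subseteq V$, and it fixes $v_k$. By Lemma \ref{lem:rigid}, the vector $v_k'=\Phi_k'v_k$ satisfies
$$v_k'\in V_0,\qquad\rho_hv_k'=\zeta_kv_k',\qquad\Vert v_k'-v_k\Vert\le1/4.$$
So the operator $T\colon\ell_1\to V_0$, $Tc=\sum_kc_kv_k'$, satisfies $\Vert Tc-\sum_kc_kv_k\Vert\le\Vert c\Vert/4$. In particular it is injective with closed range.

Let $x\in V_0$ be a unit vector. The generators of $\Lambda_0$, acting through $\sigma$, move $x$ by at most $\eps$. By Lemma \ref{lem:gap} there is $c\in\ell_1$ with $\Vert x-\sum_kc_kv_k\Vert\le1/4$. Then $\Vert c\Vert\le5/4$ and $\Vert x-Tc\Vert\le9/16$. By Riesz's lemma, $T$ is onto $V_0$. Hence the restriction of $\rho_h$ to $V_0$ is similar to the diagonal operator with entries $\zeta_k$. This operator has no non-zero fixed vector, which proves (ii).

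2) \emph{$E=c_0$ or $\ell_\infty$.} Give $V_k$ the supremum norm and let $V$ be the $c_0$-sum, respectively the $\ell_\infty$-sum, of the $V_k$. It is isometric to $E$, and $V^*$ is an $L_1$-space. For $f=(f_k)\in V$ put
$$\phi_k(f)=\EE[f_k\overline{v_k}],\qquad Nf=(\phi_k(f)v_k)_k.$$
Then $N$ is a projection. Let $A=\Lambda*\langle m\rangle$ with $m^2=1$, and put $B=\langle h\rangle*\langle m\rangle$. Extend the natural representation $\sigma$ of $\Lambda$ by $\sigma_m=2N-1$. Again $(v_k)$ gives (i).

Let $\rho$ be an $\eps$-deformation of $\sigma$. Apply Lemma \ref{lem:rigid} to the contragredient representations of $\Lambda$ on $V^*$ and to the equivariant contraction
$$\Phi_k\colon L_1(\Omega_k)\to V^*,\qquad(\Phi_k\varphi)(f)=\EE[\varphi f_k].$$
The functional $\psi_k=\Phi_k'\overline{v_k}$ satisfies $\Vert\psi_k-\phi_k\Vert\le1/4$ and $\psi_k\rho_h^{-1}=\overline{\zeta_k}\psi_k$.

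Suppose that $x$ is a $\rho(B)$-invariant unit vector. Then $\psi_k(x)=0$ for all $k$, so $\Vert Nx\Vert=\sup_k|\phi_k(x)|\le1/4$. On the other hand, $2\Vert Nx-x\Vert=\Vert\sigma_mx-\rho_mx\Vert\le\eps<1$. Thus $\Vert x\Vert<3/4$, a contradiction.

3) \emph{The general case.} After renorming, $E=V\oplus E'$ with $V$ as in 1) or 2). Let $A$ act trivially on $E'$. Replace $A$ and $B$ by $A\times\langle b\rangle$ and $B\times\langle b\rangle$, where $b^2=1$ and $\sigma_b$ is $1$ on $V$ and $-1$ on $E'$. Property (i) persists.

If $\rho$ is close to $\sigma$, then $T=(1+\sigma_b\rho_b)/2$ is close to $1$, and $T\rho_b=\sigma_bT$. So $T\rho T^{-1}$ is close to $\sigma$ and agrees with it at $b$. Since $b$ is central, this representation preserves $V$, and its $B$-invariant vectors lie in $V$. They are zero by 1) or 2), once $\eps$ is small enough.
\end{proof}

\subsection{The assumption on the space}
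It remains to convert $B$-invariant vectors into cohomology in a prescribed degree.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
For groups $B\le A$ of type $\F_\infty$ put
$$\Sigma(A,B)=(A\times\langle c\rangle)*_B(B\times\langle c'\rangle),\qquad c^2=c'^2=1.$$
This group is of type $\F_\infty$. We generate it by $c$, $c'$ and the generators of $A$. A representation $\rho$ of $A$ extends to a representation $\hat\rho$ of $\Sigma(A,B)$ in which $c$ and $c'$ act by $-1$. Each of the two factors has a central element acting by $-1$, so its cohomology vanishes in all degrees. The Mayer--Vietoris sequence gives
\begin{equation}\label{eq:shift}
H^{j+1}(\Sigma(A,B),\hat\rho)\cong H^j(B,\rho),\qquad j\ge0.
\end{equation}
An involution $T$ with $\Vert T+1\Vert<2$ equals $-1$, since $(T+1)/2$ is an idempotent of norm less than $1$. Hence for $\eps<2$, every $\eps$-deformation of $\hat\sigma$ has the form $\hat\rho$ for an $\eps$-deformation $\rho$ of $\sigma$.

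Take $A$, $B$, $\sigma$ and $\eps<2$ from Proposition \ref{prop:zero}. Put $\Gamma_1=\Sigma(A,B)$ and $\Gamma_{j+1}=\Sigma(\Gamma_j,\Gamma_j)$. Let $\pi$ be the representation of $\Gamma=\Gamma_n$ obtained by extending $\sigma$ a total of $n$ times. It is isometric if $\sigma$ is.

By \eqref{eq:shift} and property (ii), $H^n(\Gamma,\rho)=0$ for every $\eps$-deformation $\rho$ of $\pi$. By \eqref{eq:shift} and property (i), $H^n(\Gamma,\pi_\UU)\cong H^0(B,\sigma_\UU)\ne0$. Corollary \ref{cor:ultra} now shows that $H^{n+1}(\Gamma,\pi)$ is not reduced.
\end{proof}

\subsection{The assumption on the group}
The example combines the endomorphism behind Baumslag's metabelian group \cite{Baumslag} with the Stallings--Bieri construction \cite{Bieri}.

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Let $\FF$ be the free group on $a,t$, and define $\varphi\colon\FF\to\FF$ by $\varphi(a)=atat^{-1}$ and $\varphi(t)=t$. The two images do not commute, so $\varphi$ is injective. The ascending HNN extension
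$$G=\langle\FF,s\mid sfs^{-1}=\varphi(f)\text{ for } f\in\FF\rangle$$
is of type $\F_\infty$. Put $G_n=G\times\FF(x_1,y_1)\times\dots\times\FF(x_{n-1},y_{n-1})$, where the last factors are free of rank two. Let $\deg\colon G_n\to\ZZ$ send $a,t$ to $0$ and $s,x_i,y_i$ to $1$, and let $\Gamma_n$ be its kernel. For $|\theta|=1$, $\theta\ne1$, let $\chi_\theta$ be the character of $G_n$ that sends $t$ to $\theta$ and all other generators to $1$.

The cohomology of $\FF$ with coefficients in $\chi_\theta$ is concentrated in degree $1$. Each class has a unique representing cocycle $\beta$ with $\beta(t)=0$, and it is determined by $\beta(a)$. Since $\beta(atat^{-1})=(1+\theta)\beta(a)$, the map $\varphi^*$ acts on $H^1(\FF,\chi_\theta)\cong\CC$ as multiplication by $1+\theta$. This has two consequences.

First, $\varphi^*-1$ is invertible. The exact sequence of the HNN extension gives $H^*(G,\chi_\theta)=0$, and the Hochschild--Serre spectral sequence gives $H^*(G_n,\chi_\theta)=0$ for all $n$.

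Second, $\Gamma_1$ is the increasing union of the groups $s^{-j}\FF s^j$, with inclusions given by $\varphi$. Their cohomology is finite-dimensional, so $H^*(\Gamma_1,\chi_\theta)$ is the inverse limit of $H^*(\FF,\chi_\theta)$ under $\varphi^*$. It vanishes in all degrees if $\theta=-1$, and $H^1(\Gamma_1,\chi_\theta)\cong\CC$ otherwise.

The group $\Gamma_{n+1}$ maps onto $\FF(x_n,y_n)=\langle x_n\rangle*\langle y_n\rangle$, so it acts on the Bass--Serre tree of this free product with a single edge as quotient. The edge group is $\Gamma_n$. The vertex groups are $\{(g,x_n^{-\deg g}):g\in G_n\}$ and its analogue for $y_n$. Thus
$$\Gamma_{n+1}\cong G_n*_{\Gamma_n}G_n,$$
compatibly with $\chi_\theta$. An amalgam of groups of type $\F_\infty$ over a group of type $\F_{n-1}$ is of type $\F_n$. By induction, $\Gamma_n$ is of type $\F_{n-1}$.

The Mayer--Vietoris sequence gives $H^0(\Gamma_{n+1},\chi_\theta)=0$ and $H^{j+1}(\Gamma_{n+1},\chi_\theta)\cong H^j(\Gamma_n,\chi_\theta)$. Hence $H^*(\Gamma_n,\chi_{-1})=0$, while $H^n(\Gamma_n,\chi_\theta)\cong\CC$ for $\theta\ne\pm1$. Take $\Gamma=\Gamma_n$ and $\chi=\chi_{-1}$, and let $\theta\to-1$.
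\end{proof}

\section{Final remarks}

\subsection{Limits of conjugates}
The deformations in Theorem \ref{thm:create} are norm limits of conjugates of $\pi$, and all these conjugates have the same cohomology as $\pi$. Consequently, on a superreflexive space with the UAP, stable vanishing can be tested on the norm closure of the conjugacy class of $\pi$. For unitary $\pi$, it can be tested on the closure of the unitary conjugacy class.

\subsection{Other Banach spaces}
Theorems \ref{thm:main} and \ref{thm:counter} do not decide the equivalence of (1) and (2) for every Banach space. The UAP enters only through Lemma \ref{lem:central}, where we need the ultrapower to have the bounded approximation property. Our counterexamples depend on the behaviour of $\ell_1$-sums and $\ell_\infty$-sums, and none of them is reflexive. We do not know whether the equivalence holds on all superreflexive spaces, or whether it can fail on a reflexive space.

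\end{document}
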